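\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage{float}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\TSP}{TSP}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Extend}{Extend}
\DeclareMathOperator{\Trim}{Trim}
\floatstyle{ruled}
\newfloat{algorithm}{tbp}{loa}
\floatname{algorithm}{Algorithm}
\setlist[enumerate]{leftmargin=*,itemsep=3pt,topsep=4pt}
\setlist[itemize]{leftmargin=*,itemsep=3pt,topsep=4pt}

\title{A $2$-Approximation Algorithm for\\ Minimum Spanning Tree Interdiction}
\author{Claude}
\date{Autonomous unpublished manuscript}

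\begin{document}
\maketitle
\vspace{-3em}

\begin{abstract}
In minimum spanning tree interdiction, an attacker spends a budget on
deleting edges so that the lightest remaining spanning tree is as heavy
as possible. We give a deterministic, strongly polynomial
$2$-approximation that never exceeds the budget. The best previous
guarantee, due to Luo, Wang, Wang, and Yu, was $2+\epsilon$ in time
$N^{O(1/\epsilon)}$ on inputs of size $N$. No constant below $2$ is
possible under the Small Set Expansion Hypothesis (SSEH), unless
$\mathsf P=\mathsf{NP}$. Our algorithm guesses a constant number of
vertices on each side of a cut made by an optimal deletion. These
vertices either determine the cut, or force a Lagrangian subproblem to
return a solution valuable enough to pay for the rounding loss.
The algorithm also gives a $4$-approximation for metric-TSP
interdiction. We prove that this factor is optimal under the same
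assumptions, by a reduction that combines the hardness of small-set
expansion and of independent set in one metric instance. Under SSEH, the
approximation thresholds of the two problems are therefore exactly $2$
and $4$, and both are attained.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

An attack on a network need not disconnect it to do damage. It is enough
to destroy the cheap links, so that the operator has to fall back on
expensive ones. Minimum spanning tree (MST) interdiction measures the
worst damage of this kind that an attacker with limited resources can
cause.

The input is a connected undirected graph $G=(V,E)$ on $n$ vertices,
weights $w_e\ge0$, deletion costs $c_e\ge0$, and a budget $B\ge0$.
A deletion $R\subseteq E$ is \emph{feasible} if
$c(R):=\sum_{e\in R}c_e\le B$. Its value $F(R)$ is the weight of an MST
of $G-R$, and $\OPT$ is the largest value of a feasible deletion. An
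algorithm is an $\alpha$-approximation if it always finds a feasible
deletion of value at least $\OPT/\alpha$.

The problem is NP-hard~\cite{LC93}. Frederickson and
Solis-Oba~\cite{FS99} obtained a logarithmic ratio,
Zenklusen~\cite{Zen15} the ratio $14$, and Linhares and
Swamy~\cite{LS17} the ratio $4$. Recently, Luo, Wang, Wang, and
Yu~\cite{LWWY26} reached $2+\epsilon$ in time $N^{O(1/\epsilon)}$, where
$N$ is the input size. They also showed that, under the Small Set
Expansion Hypothesis (SSEH), every constant ratio below $2$ is NP-hard
to achieve. Their paper ends with three questions. Is the ratio $2$
itself achievable? Can $1/\epsilon$ be taken out of the exponent? Can
the resulting ratio $4+\epsilon$ for metric-TSP interdiction be improved
by going beyond the comparison of tours with trees?

\subsection{Our results}

We answer the first two questions affirmatively. The algorithm in fact
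recovers any fixed number of the heaviest edges of the optimal tree at
full value, and the rest of the tree at half value.

\begin{theorem}
\label{thm:main}
MST interdiction has a deterministic, strongly polynomial
$2$-approximation. More generally, for every integer $k\ge0$, one can
find in deterministic time $N^{O((k+1)^2)}$ a feasible deletion $R$ with
\begin{equation}
\label{eq:main}
F(R)\ge\frac{\OPT+x_1+\dots+x_k}{2}.
\end{equation}
Here $x_1\ge x_2\ge\cdots$ are the edge weights of the MST left by any
optimal deletion, padded with zeros.
\end{theorem}

Since $x_1\ge\OPT/(n-1)$, the choice $k=1$ gives the ratio $2-2/n$.
By~\cite[Theorem~5.1]{LWWY26}, the constant $2$ cannot be lowered under
SSEH unless $\mathsf P=\mathsf{NP}$. We have not optimized the running
time; for $k=0$ the degree of the polynomial is in the hundreds.

Theorem~\ref{thm:main} gives a $4$-approximation for metric-TSP
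interdiction (Corollary~\ref{cor:tsp}). Our second result answers the
third question: under SSEH, no smaller constant is possible.

\begin{theorem}
\label{thm:hardness}
Assume SSEH, and fix $0<\epsilon<1$. If metric-TSP interdiction on
complete graphs with metric weights has a deterministic polynomial-time
$(4-\epsilon)$-approximation, then $\mathsf P=\mathsf{NP}$.
\end{theorem}

Without SSEH, a simpler version of the reduction shows that the ratio
$2-\epsilon$ is NP-hard to achieve for metric-TSP interdiction
(Proposition~\ref{prop:unconditional}).

\subsection{Algorithm overview and main ideas}

\paragraph{The rounding loss.}
Suppose all weights are capped at $t$. The Lagrangian rounding of
Linhares and Swamy~\cite{LS17} recovers half of the optimum, less an
additive term $t$. Luo et al.~\cite{LWWY26} observed that value created
before the rounding is kept in full, so an initial deletion of value
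$2t$ cancels this term. They build the initial deletion from two cuts.
When the corresponding cuts of an optimal deletion $R^\star$ are nearly
minimum, they are enumerated. Otherwise much cheaper cuts are used in
their place. These substitutes may be unrelated to $R^\star$, and paying
for them is the source of the $\epsilon$.

We keep the cancellation idea, but we do not use substitute cuts. The
difficulty is then an expensive cut of $R^\star$. It cannot be
enumerated. Yet $R^\star$ may get it almost for free, because the same
deleted edges also create many components at lower weight levels.

\paragraph{Forcing an expensive cut.}
Let $\lambda$ be the optimal Lagrange multiplier. If plain rounding
misses the ratio $2$, then two things are true. First, $R^\star$ is
within $O(t)$ of optimal for the Lagrangian objective. Second, creating
$p$ components below weight $t$ costs at least $(p-O(1))t/\lambda$.
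The second fact allows us to choose $O(1)$ terminals on each side of the
unknown cut so that one of the following holds:
\begin{itemize}
\item the cut is the unique minimum cut between the terminals; or
\item every cut between the terminals costs a large multiple of
$t/\lambda$.
\end{itemize}
In the first case we recover the cut and recurse. In the second case we
maximize a Lagrangian objective over all deletions that separate the
terminals, which reduces to submodular minimization. The maximizer is
expensive because it separates the terminals. It is nearly optimal for
the Lagrangian objective because it competes with $R^\star$. An
expensive, nearly optimal deletion has large value, and this value pays
for the rounding loss.

\paragraph{Staying within the budget.}
The maximizer could cost far more than the budget. We prevent this by
raising the multiplier slightly. The increase changes the objective
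value of $R^\star$ by only $O(t)$, and it limits the overrun to a ninth
of the budget. When the overrun is this small, rounding twice retains an
$11/20$ fraction of the value, up to $O(t)$. The surplus over $1/2$
again pays for the additive loss.

\paragraph{The lower bound for tours.}
Small-set expansion hides a set of vertices that can be isolated at half
the usual cost per vertex. Independent set hides a set of isolated
vertices for which a tour needs two heavy edges each, instead of one.
To multiply the two gaps, the same hidden set must serve both purposes.
We arrange this by deriving the independent-set instance from the
expansion instance.

\subsection{Related work}

With two distinct weights, MST interdiction captures budgeted graph
disconnection, which has a $2$-approximation~\cite{EKLN07}. The
Lagrangian approach for general weights is due to
Zenklusen~\cite{Zen15}. Our Lemma~\ref{lem:rounding} is the
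tree-knapsack rounding of~\cite{LS17}, in the form developed
in~\cite{LWWY26}. We need it for arbitrary nested deletions and include
a proof that avoids linear programming. Guessing the heaviest tree
weights, capping, and restoring the weights afterwards also
follow~\cite{LWWY26}. Ostrovsky, Rabani, and Siman Tov~\cite{ORT25}
approximate the \emph{increase} in MST weight, an objective to which our
ratio does not apply.

Recovering a cut from a few terminals goes back to Goldschmidt and
Hochbaum~\cite{GH94}. For cheap cuts, Lemma~\ref{lem:terminals} is
essentially a result of Kamidoi, Yoshida, and Nagamochi~\cite{KYN07};
see also Chandrasekaran and Chekuri~\cite{CC20} and Beideman,
Chandrasekaran, and Wang~\cite{BCW23}. We apply the same uncrossing to
expensive cuts, where the terminals certify the cost without identifying
the cut. B\'erczi, Chandrasekaran, Kir\'aly, and Szabo~\cite{BCKS25}
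solve Lagrangian problems over partitions that separate two terminals.
Lemma~\ref{lem:separating} is an analogue for the MST objective.

SSEH was formulated by Raghavendra and Steurer~\cite{RS10}; see
also~\cite{RST12}. Manurangsi~\cite{Man18} derived from it the
factor-$2$ barrier for minimum $k$-cut. Luo et al.\ obtain the barrier
for MST interdiction from a related result of Aissi, Attias, Chen, and
Ravi; see~\cite[Section~5.1]{LWWY26}. One factor of $2$ in
Theorem~\ref{thm:hardness} comes from the same mechanism. The tuples of
vertices that we use for the other factor resemble those in the
reduction to Unique Games in~\cite{RS10}.

\paragraph{Organization.}
Section~\ref{sec:preliminaries} fixes notation and states the cut,
optimization, and rounding tools. Section~\ref{sec:algorithm} describes
the algorithm and proves Theorem~\ref{thm:main}.
Section~\ref{sec:tsp} turns to metric-TSP interdiction. The terminal
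lemma, the two optimization routines, and the hardness results are
proved in the appendices.

\section{Preliminaries}
\label{sec:preliminaries}

All numbers in the input are rational. We allow parallel edges and write
$m=|E|$. Deleting an edge never lowers $F$, so we begin by deleting all
edges of cost zero. If a minimum cut of the remaining graph costs at
most $B$, deleting it gives the optimal value $+\infty$. We may
therefore assume that $n\ge2$, that all costs are positive, and that no
feasible deletion disconnects $G$. In particular, $c(E)>B$.

For a weighted graph $H$, let $H_{<s}$ and $H_{\le s}$ be the spanning
subgraphs formed by the edges of weight less than $s$ and at most $s$.
Let $\kappa(H)$ be the number of components of $H$. For feasible $R$,
let $x_1(R)\ge\dots\ge x_{n-1}(R)$ be the edge weights of an MST of
$G-R$, and put $x_i(R)=0$ for $i\ge n$. For $t>0$ and \emph{every}
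$R\subseteq E$, define the capped value
\[
F_t(R)=\int_0^t\bigl(\kappa(G_{<s}-R)-1\bigr)\,ds.
\]
The following facts are standard; compare~\cite[Lemma~2.1]{LWWY26}.

\begin{lemma}
\label{lem:thresholds}
Let $R$ be feasible and $s,t>0$. Then $x_i(R)\ge s$ if and only if
$\kappa(G_{<s}-R)\ge i+1$. Consequently, $x_i(R)$ is nondecreasing in
$R$, and
\begin{equation}
\label{eq:restore}
F(R)=F_t(R)+\sum_{i\ge1}\max\{x_i(R)-t,0\}.
\end{equation}
\end{lemma}

\begin{proof}
After scanning the edges lighter than $s$, Kruskal's algorithm holds a
spanning forest of $G_{<s}-R$. It then adds exactly
$\kappa(G_{<s}-R)-1$ further edges. This proves the equivalence.
Integrating over $s$ gives $F_t(R)=\sum_i\min\{x_i(R),t\}$.
\end{proof}

A set $P\subseteq E$ with $c(P)<B$ and a cap $t>0$ define a
\emph{residual instance}, for which we write
\[
H=G-P,\qquad J=E\setminus P,\qquad D=B-c(P),\qquad
h(S)=F_t(P\cup S)\quad(S\subseteq J).
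\]
Note that $0<D<c(J)$. We call $S\subseteq J$ \emph{affordable} if
$c(S)\le D$. For $A\subseteq V$, let $\delta_t(A)$ be the set of edges
of $H_{<t}$ with exactly one end in $A$. If $r$ denotes the rank
function of the graphic matroid, then
\begin{equation}
\label{eq:rank}
h(S)=(n-1)t-\rho(J\setminus S),\qquad\text{where}\quad
\rho(K)=\int_0^t r(\{e\in K:w_e<s\})\,ds.
\end{equation}
The function $\rho$ is nondecreasing and submodular. Hence the
nonnegative function $h$ is nondecreasing and supermodular.

\subsection{Describing cuts by few terminals}

For disjoint $X,Y\subseteq V$, an \emph{$(X,Y)$-cut} is a set $A$ with
$X\subseteq A\subseteq V\setminus Y$. The cost of a cut, or of a
partition, is the total cost of the edges that cross it.
Appendix~\ref{app:terminals} proves the next lemma. The graph in it need
not be connected.

\begin{lemma}
\label{lem:terminals}
Consider a graph on $V$ with nonnegative edge costs. Let $\tau\ge0$, let
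$p\ge2$ be an integer, and suppose that every partition of $V$ into
$p+1$ nonempty parts costs more than $2\tau$. Then for every
$\varnothing\ne U\subsetneq V$ there are nonempty sets $X\subseteq U$
and $Y\subseteq V\setminus U$, each of size less than $p$, such that
either
\begin{enumerate}[label=(\alph*)]
\item $U$ is the unique minimum $(X,Y)$-cut, or
\item every $(X,Y)$-cut costs more than $\tau$.
\end{enumerate}
\end{lemma}

\subsection{Two Lagrangian subproblems}

Fix a residual instance. The first subproblem is the usual
one~\cite{Zen15,LS17}. The second requires the deletion to separate two
terminal sets in $H_{<t}$. Neither restricts the deletion to be
affordable. Appendix~\ref{app:lagrangian} gives both algorithms.

\begin{lemma}
\label{lem:multiplier}
In strongly polynomial time one can find $\lambda\ge0$ and two
maximizers $S_-,S_+$ of $h(S)-\lambda c(S)$ over $S\subseteq J$ such
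that $c(S_-)\le D<c(S_+)$.
\end{lemma}

\begin{lemma}
\label{lem:separating}
Let $\mu\ge0$, and let $X,Y\subseteq V$ be disjoint. In strongly
polynomial time one can maximize $h(C)-\mu c(C)$ over all
$C\subseteq J$ that contain $\delta_t(A)$ for some $(X,Y)$-cut $A$.
\end{lemma}

\subsection{Residual rounding}

The next lemma interpolates between two nested deletions. It is proved
in Section~\ref{subsec:rounding-proof}.

\begin{lemma}
\label{lem:rounding}
Let $C\subseteq C'\subseteq J$ and $c(C)\le D'<c(C')$, and put
$\theta=(D'-c(C))/(c(C')-c(C))$. In strongly polynomial time one can
find $S$ with $C\subseteq S\subseteq C'$, $c(S)\le D'$, and
\[
h(S)\ge h(C)+\frac{\theta}{2}\bigl(h(C')-h(C)\bigr)-t.
\]
\end{lemma}

We use the lemma to enlarge an affordable deletion, and to shrink a
deletion that is slightly too expensive.

\begin{corollary}
\label{cor:operations}
Let $\lambda$ be given by Lemma~\ref{lem:multiplier}, and let
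$C\subseteq J$. The following affordable deletions can be found in
strongly polynomial time.
\begin{enumerate}[label=(\roman*)]
\item If $c(C)\le D$, a set $S=\Extend(C)$ with
$2h(S)\ge2h(C)+\lambda\bigl(D-c(C)\bigr)-2t$.
\item If $D<c(C)\le\frac{10}{9}D$, a set $S=\Trim(C)$ with
$h(S)\ge\frac{11}{20}h(C)-\frac85t$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i), put $C'=C\cup S_+$, which costs more than $D$. Supermodularity
and the optimality of $S_+$ give
\[
h(C')-h(C)\ge h(S_+)-h(C\cap S_+)\ge\lambda c(S_+\setminus C)
=\lambda\bigl(c(C')-c(C)\bigr).
\]
Now apply Lemma~\ref{lem:rounding} with $D'=D$.

For (ii), first apply the lemma to $\varnothing\subseteq C$ with budget
$c(C)/2\le D$. As $h(\varnothing)\ge0$, this gives $S_1\subseteq C$ with
$c(S_1)\le c(C)/2$ and $h(S_1)\ge h(C)/4-t$. Apply the lemma again to
$S_1\subseteq C$ with budget $D$. This time
\[
\theta=\frac{D-c(S_1)}{c(C)-c(S_1)}\ge\frac{D-c(C)/2}{c(C)/2}\ge\frac45.
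\]
Since $h(C)\ge h(S_1)$, the result satisfies
$h(S)\ge\frac35h(S_1)+\frac25h(C)-t\ge\frac{11}{20}h(C)-\frac85t$.
\end{proof}

\section{The Terminal-Cut Algorithm}
\label{sec:algorithm}

Fix $k\ge0$ and put $q=k+2$. A reader interested only in the ratio $2$
may take $k=0$. We present the outer recursion first, then the
subroutine that handles one residual instance, and then the analysis.

\subsection{Building and comparing candidates}

For each residual instance, the subroutine returns a list $\mathcal S$
of affordable deletions and a list $\mathcal U$ of cuts. The deletions
give candidate solutions. The cuts are guesses for the next cut of an
optimal deletion, and the recursion tries each of them.

\begin{algorithm}[H]
\caption{The terminal-cut algorithm}
\label{alg:main}
\begin{minipage}{\linewidth}
\textbf{Input:} An instance $(G,w,c,B)$ as in
Section~\ref{sec:preliminaries}, and an integer $k\ge0$.\par
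\textbf{Output:} A candidate of largest value $F$ among those recorded
by $\textsc{Search}(\varnothing,0)$.\par\medskip
$\textsc{Search}(P,j)$:
\begin{enumerate}
\item Record $P$ as a candidate. If $c(P)=B$, end this call.
\item For every positive edge weight $t$:
\begin{enumerate}
\item Run Algorithm~\ref{alg:lists} on the residual instance $(P,t)$ to
obtain $\mathcal S$ and $\mathcal U$.
\item Record $P\cup S$ as a candidate for every $S\in\mathcal S$.
\item If $j<q$, call $\textsc{Search}(P\cup\delta_t(U),j+1)$ for every
$U\in\mathcal U$ such that $\delta_t(U)$ is affordable.
\end{enumerate}
\end{enumerate}
\end{minipage}
\end{algorithm}

\subsection{Generating the deletions and cuts}

\begin{algorithm}[H]
\caption{The lists for one residual instance}
\label{alg:lists}
\begin{minipage}{\linewidth}
\textbf{Input:} A residual instance with cap $t$ and budget $D>0$.\par
\textbf{Output:} A list $\mathcal S$ of affordable deletions and a list
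$\mathcal U$ of vertex sets.
\begin{enumerate}
\item Compute $\lambda,S_-,S_+$ by Lemma~\ref{lem:multiplier}. Set
$\mu=\lambda+9qt/D$, $\mathcal S=\{\Extend(S_-)\}$, and
$\mathcal U=\varnothing$.
\item For all disjoint nonempty $X,Y\subseteq V$ with $|X|,|Y|<41q$:
\begin{enumerate}
\item Add to $\mathcal U$ an $(X,Y)$-cut $A$ minimizing
$c(\delta_t(A))$.
\item Compute a maximizer $C$ for $\mu,X,Y$ by
Lemma~\ref{lem:separating}.
\item If $c(C)\le D$, add $\Extend(C)$ to $\mathcal S$. If
$D<c(C)\le\frac{10}{9}D$, add $\Trim(C)$ to $\mathcal S$.
\end{enumerate}
\end{enumerate}
\end{minipage}
\end{algorithm}

The next lemma is the main step of the proof. If the subroutine fails to
approximate a deletion, then it lists every cut that this deletion
makes.

\begin{lemma}
\label{lem:dichotomy}
Let $S^\star\subseteq J$ be affordable. The output of
Algorithm~\ref{alg:lists} has at least one of the following properties.
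\begin{enumerate}[label=(\roman*)]
\item Some $S\in\mathcal S$ satisfies $2h(S)\ge h(S^\star)+kt$.
\item The list $\mathcal U$ contains every set
$\varnothing\ne U\subsetneq V$ with $\delta_t(U)\subseteq S^\star$.
\end{enumerate}
If $h(\varnothing)\ge qt$, then \textup{(i)} holds.
\end{lemma}

\begin{proof}
Write
\[
z=h(S^\star),\qquad
\varphi=\max_{S\subseteq J}\bigl(h(S)-\lambda c(S)\bigr),\qquad
L=\varphi+\lambda D.
\]
Then $\varphi\ge h(\varnothing)\ge0$. Also $L\ge z$, because $S^\star$
is affordable.

\paragraph{When plain rounding suffices.}
We have $h(S_-)=\varphi+\lambda c(S_-)\ge\varphi$. Thus
$S=\Extend(S_-)$ satisfies
\[
2h(S)\ge2h(S_-)+\lambda\bigl(D-c(S_-)\bigr)-2t
=L+h(S_-)-2t\ge L+\varphi-2t.
\]
So (i) holds whenever $(L-z)+\varphi\ge qt$, and in particular whenever
$h(\varnothing)\ge qt$. From now on assume that $(L-z)+\varphi<qt$.
Both terms are nonnegative, so
\begin{equation}
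\label{eq:tight}
\varphi<qt,\qquad \lambda D-z\le L-z<qt.
\end{equation}
Assume also that (ii) fails, and fix $\varnothing\ne U\subsetneq V$ with
$\delta_t(U)\subseteq S^\star$ and $U\notin\mathcal U$. We prove (i).

\paragraph{Choosing the terminals.}
Let $Q$ be the set of edges of $H_{<t}$ that cross a partition into
$41q+1$ nonempty parts. Deleting $Q$ leaves at least $41q+1$ components
in $H_{<s}$ for every $s\le t$. Hence $h(Q)\ge41qt$, and
\[
\lambda c(Q)\ge h(Q)-\varphi>40qt.
\]
We may therefore apply Lemma~\ref{lem:terminals} to $U$ in the graph
$H_{<t}$, with edge costs $\lambda c_e$, $\tau=20qt$, and $p=41q$. The
algorithm examines the resulting pair $(X,Y)$. A minimum cut for $c$ is
also a minimum cut for $\lambda c$, so alternative (a) would put $U$ in
$\mathcal U$. Thus alternative (b) holds.

Let $C$ be the maximizer computed for $(X,Y)$. Each of $C$ and $S^\star$
contains the edges of an $(X,Y)$-cut, so
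\begin{equation}
\label{eq:expensive}
\lambda c(C)>20qt,\qquad \lambda D\ge\lambda c(S^\star)>20qt.
\end{equation}
Moreover, $S^\star$ is one of the sets over which $C$ is optimal. As
$c(S^\star)\le D$, this gives
\begin{equation}
\label{eq:compete}
h(C)\ge z-\mu\bigl(D-c(C)\bigr).
\end{equation}

\paragraph{The case $c(C)\le D$.}
Since $(\mu-\lambda)D=9qt$, inequality~\eqref{eq:compete} implies
\begin{equation}
\label{eq:near-optimal}
h(C)+\lambda\bigl(D-c(C)\bigr)\ge z-9qt.
\end{equation}
Together with~\eqref{eq:tight} and~\eqref{eq:expensive}, this shows that
$C$ has large value:
\begin{equation}
\label{eq:valuable}
h(C)\ge\lambda c(C)-(\lambda D-z)-9qt>10qt.
\end{equation}
Adding~\eqref{eq:near-optimal} and~\eqref{eq:valuable}, we see that
$S=\Extend(C)$ satisfies
\[
2h(S)\ge2h(C)+\lambda\bigl(D-c(C)\bigr)-2t>z+qt-2t=z+kt.
\]

\paragraph{The case $c(C)>D$.}
Now~\eqref{eq:compete} gives $h(C)\ge z$. The definition of $\varphi$
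gives $h(C)\le L+\lambda(c(C)-D)$. Comparing this bound
with~\eqref{eq:compete} yields
\[
(\mu-\lambda)\bigl(c(C)-D\bigr)\le L-z<qt.
\]
Thus $c(C)<\frac{10}{9}D$, and the algorithm computes $S=\Trim(C)$.
By~\eqref{eq:tight} and~\eqref{eq:expensive}, we have
$z>\lambda D-qt>19qt$. Therefore
\[
2h(S)\ge z+\frac{z}{10}-\frac{16}{5}t
>z+\frac{19}{10}(k+2)t-\frac{16}{5}t>z+kt.\qedhere
\]
\end{proof}

\subsection{Approximation guarantee}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
All recorded candidates are feasible. Fix an optimal deletion $R^\star$
and write $x_i=x_i(R^\star)$. Say that a call $\textsc{Search}(P,j)$ is
\emph{consistent} if
\[
P\subseteq R^\star\qquad\text{and}\qquad
x_i(P)\ge x_i\quad\text{for }1\le i\le j.
\]
The initial call is consistent. Among the consistent calls made by the
algorithm, choose one with $j$ largest, and put $t=x_{j+1}$. If $t=0$,
then $F(P)\ge x_1+\dots+x_j=\OPT$. If $c(P)=B$, then $P=R^\star$ because
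costs are positive. In both cases the candidate $P$ is optimal and
satisfies~\eqref{eq:main}.

Otherwise the call processes the residual instance $(P,t)$, in which
$S^\star=R^\star\setminus P$ is affordable. By
Lemma~\ref{lem:thresholds},
\[
\kappa(H_{<t})\ge j+1,\qquad \kappa(H_{<t}-S^\star)\ge j+2.
\]

\paragraph{The chosen call finds a good deletion.}
We claim that property (i) of Lemma~\ref{lem:dichotomy} holds. If $j=q$,
this follows from $h(\varnothing)\ge jt$. Suppose $j<q$. Let $U$ be a
component of $H_{<t}-S^\star$, chosen if possible so that it is not a
component of $H_{<t}$. Then $U\ne V$ and
$\delta_t(U)\subseteq S^\star$. If such a choice is possible, deleting
$\delta_t(U)$ from $H_{<t}$ creates a new component. If it is not,
$H_{<t}$ and $H_{<t}-S^\star$ have the same components. Either way,
$\kappa(H_{<t}-\delta_t(U))\ge j+2$, that is,
$x_{j+1}(P\cup\delta_t(U))\ge t$. If $U$ were in $\mathcal U$, the
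algorithm would make the consistent call
$\textsc{Search}(P\cup\delta_t(U),j+1)$, contrary to the choice of $j$.
So (ii) fails and (i) holds.

\paragraph{Removing the cap.}
Let $S$ be given by (i), and put
\[
\Delta=\sum_{i\le j}(x_i-t)=\sum_{i\ge1}\max\{x_i-t,0\}.
\]
By~\eqref{eq:restore}, $\OPT=h(S^\star)+\Delta$. Since
$x_i(P\cup S)\ge x_i$ for $i\le j$, the same identity gives
$F(P\cup S)\ge h(S)+\Delta$. Hence
\[
2F(P\cup S)\ge h(S^\star)+kt+2\Delta=\OPT+kt+\Delta
\ge\OPT+x_1+\dots+x_k.
\]

\paragraph{Running time.}
A call examines at most $m$ caps and $n^{O(q)}$ terminal pairs for each
cap. Each pair needs strongly polynomial work and causes at most one
recursive call. The recursion has depth at most $q$, so the total time
is $N^{O(q^2)}$. For fixed $k$, the number of arithmetic operations is
polynomial in $n$ and $m$. The multipliers are computed afresh from sums
of input numbers in each residual instance, so all numbers have
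polynomial length.
\end{proof}

\subsection{The rounding bound: Proof of Lemma~\ref{lem:rounding}}
\label{subsec:rounding-proof}

We use the component tree of~\cite{LS17} with the profits
of~\cite{LWWY26}. We then select an initial segment of a suitable
postorder of this tree.

\begin{proof}[Proof of Lemma~\ref{lem:rounding}]
Let $0=t_0<t_1<\dots<t_\ell=t$ consist of $0$, $t$, and the edge weights
between them. For $s\in(t_i,t_{i+1}]$ we have $H_{<s}=H_{\le t_i}$.

\paragraph{The component tree.}
For $0\le i<\ell$, each component $A$ of $H_{\le t_i}-C'$ gives a node
$(A,i)$. The parent of $(A,i)$ is the node at level $i+1$ whose vertex
set contains $A$. The nodes at level $\ell-1$ are the children of an
extra root, which has no cost and no profit.

For $v=(A,i)$, let $E_v$ be the set of edges of $C'\setminus C$ that
have weight $t_i$ and exactly one end in $A$. The cost of $v$ is
$d_v=c(E_v)$. Inside each component of $H_{\le t_i}-C$, give one node of
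level $i$ profit zero, and give the others profit $p_v=t_{i+1}-t_i$. An
edge lies in at most two sets $E_v$. The profits at level $i$ count the
components that $C'$ creates beyond those of $C$. Hence
\begin{equation}
\label{eq:totals}
\sum_vd_v\le2\bigl(c(C')-c(C)\bigr),\qquad
\sum_vp_v=h(C')-h(C).
\end{equation}

Let $I$ be a set of nodes that is closed under taking descendants, and
let $S_I=C\cup\bigcup_{v\in I}E_v\subseteq C'$. We claim that
\begin{equation}
\label{eq:gain}
h(S_I)\ge h(C)+\sum_{v\in I}p_v.
\end{equation}
Let $(A,i)\in I$, and let $e$ be an edge of $H$ that leaves $A$ and has
weight $t_{i'}\le t_i$. Then $e\in C'$. Its end in $A$ lies in a node
$v$ of level $i'$, which is $(A,i)$ or one of its descendants. So
$e\in C\cup E_v\subseteq S_I$. It follows that $A$ is a component of
$H_{\le t_i}-S_I$. Within a component of $H_{\le t_i}-C$, the selected
nodes of positive profit are thus distinct components, and the node of
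profit zero lies in yet another one. Summing over the levels
proves~\eqref{eq:gain}.

\paragraph{Ordering the nodes.}
Put
\[
\sigma=\frac{h(C')-h(C)}{2\bigl(c(C')-c(C)\bigr)}\ge0.
\]
Let $g_v$ be the sum of $p_u-\sigma d_u$ over the subtree of $v$,
including $v$. Let $\pi_v$ be the largest total profit of a path from
$v$ down to a leaf. At the root, $g_v\ge0$ by~\eqref{eq:totals}, and
$\pi_v\le t$. Let $\prec$ be a postorder in which, at every node, the
children with $g\ge0$ are visited before the children with $g<0$. We
show by induction on $v$ that every node $u$ in the subtree of $v$
satisfies
\begin{equation}
\label{eq:prefix}
\sum_{\substack{u'\prec u\\ u'\text{ in the subtree of }v}}
(p_{u'}-\sigma d_{u'})-\sigma d_u\ \ge\ \min\{0,g_v\}-\pi_v.
\end{equation}

If $u=v$, the left side equals $g_v-p_v$, and the bound holds. Otherwise
let $v_1,\dots,v_a$ be the children of $v$ in order, with $u$ in the
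subtree of $v_i$. By induction the left side is at least
\[
g_{v_1}+\dots+g_{v_{i-1}}+\min\{0,g_{v_i}\}-\pi_{v_i}.
\]
If $g_{v_i}\ge0$, this is at least $-\pi_{v_i}$. If $g_{v_i}<0$, all
later children also have negative $g$. The expression is then at least
$g_{v_1}+\dots+g_{v_a}-\pi_{v_i}\ge g_v-p_v-\pi_{v_i}$. Since
$p_v+\pi_{v_i}\le\pi_v$, both cases give~\eqref{eq:prefix}.

\paragraph{Selecting an initial segment.}
Let $I$ be the longest initial segment of $\prec$ with
$\sum_{v\in I}d_v\le D'-c(C)$. It is closed under taking descendants,
and $c(S_I)\le D'$. If $I$ contains all nodes, then $h(S_I)\ge h(C')$
and we are done. Otherwise apply~\eqref{eq:prefix} to the root and the
first node $u\notin I$:
\[
\sum_{v\in I}p_v\ge\sigma\Bigl(d_u+\sum_{v\in I}d_v\Bigr)-t
\ge\sigma\bigl(D'-c(C)\bigr)-t
=\frac\theta2\bigl(h(C')-h(C)\bigr)-t.
\]
By~\eqref{eq:gain}, $S=S_I$ has the required value. The tree has $O(nm)$
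nodes, so the procedure is strongly polynomial.
\end{proof}

\section{The Metric-TSP Consequence and Its Optimality}
\label{sec:tsp}

In metric-TSP interdiction, $G$ is complete and its nonnegative weights
satisfy the triangle inequality~\cite{LS17,LWWY26}. The value
$\TSP(G-R)$ of a deletion is the least weight of a closed walk in $G-R$
that visits all vertices. The walk may repeat vertices and edges. The
goal is again a feasible deletion of largest value.

\subsection{The approximation guarantee}

The following comparison is due to Zenklusen~\cite{Zen15}.

\begin{corollary}
\label{cor:tsp}
Metric-TSP interdiction has a deterministic, strongly polynomial
$(4-4/n)$-approximation.
\end{corollary}

\begin{proof}
Every deletion satisfies $F(R)\le\TSP(G-R)\le2F(R)$. Let $R$ be the
output of Theorem~\ref{thm:main} with $k=1$. For every feasible $R'$,
\[
\TSP(G-R')\le2F(R')\le(4-4/n)F(R)\le(4-4/n)\TSP(G-R).\qedhere
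\]
\end{proof}

\subsection{Hardness}

Theorem~\ref{thm:hardness} says that both factors of $2$ in this proof
are unavoidable at the same time. We outline the reduction here and give
the proof in Appendix~\ref{app:hardness}.

The instance has a root and many \emph{sites}. Initially the sites can
be visited at almost no expense. The attacker can isolate a site by
deleting its light edges, whose total cost is about one. An isolated
site keeps undeletable edges of weight one to the root and to its
neighbors in a \emph{conflict graph}. The budget is about $s/2$, for a
parameter $s$.

In the YES case, about $s$ sites share nearly all their light edges and
are independent in the conflict graph. The attacker isolates all of
them, and a tour pays about $2s$. In the NO case, light edges are hardly
shared, so only about $s/2$ sites can be isolated. The conflict graph
also has no large independent set. Few conflict paths then cover the
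isolated sites, and a tour pays about $s/2$. An auxiliary expander keeps
conflicting sites far apart, as the triangle inequality requires.

The conflict graph alone gives a bound that does not need SSEH.

\begin{proposition}
\label{prop:unconditional}
Fix $0<\epsilon<1$. If metric-TSP interdiction has a deterministic
polynomial-time $(2-\epsilon)$-approximation, then
$\mathsf P=\mathsf{NP}$.
\end{proposition}

\section{Conclusion}

MST interdiction can be approximated within $2$, and metric-TSP
interdiction within $4$, in strongly polynomial time. Under SSEH and
$\mathsf P\ne\mathsf{NP}$, neither constant can be improved.

We have not proved these thresholds from $\mathsf P\ne\mathsf{NP}$
alone. Our only lower bound that avoids SSEH is
Proposition~\ref{prop:unconditional}. It also remains to find a
$2$-approximation whose running time has small degree. This seems to
require a way of forcing an expensive cut without enumerating terminals.

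\appendix

\section{Terminal Sets: Proof of Lemma~\ref{lem:terminals}}
\label{app:terminals}

We choose minimal terminal sets. If one of them is large, the cuts that
witness its minimality uncross into a cheap partition with many parts,
as in~\cite{KYN07,CC20,BCW23}.

\begin{proof}[Proof of Lemma~\ref{lem:terminals}]
Write $d(A)$ for the cost of the cut $A$, and put
$\tau'=\min\{\tau,d(U)\}$. Call a pair $X\subseteq U$,
$Y\subseteq V\setminus U$ \emph{good} if $d(A)>\tau'$ for every
$(X,Y)$-cut $A\ne U$. The pair $(U,V\setminus U)$ is good. Fix an
inclusion-minimal good pair $(X,Y)$. Both sets are nonempty, since
$d(\varnothing)=d(V)=0$. If $d(U)\le\tau$, goodness gives (a). If
$d(U)>\tau$, it gives (b). In either case every $(X,Y)$-cut costs at
least $\tau'$. It remains to bound the sizes, and by symmetry it
suffices to treat $X$.

\paragraph{Cuts that witness minimality.}
Suppose $X=\{u_1,\dots,u_a\}$ with $a\ge p$. For each $i$, minimality
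gives an $(X\setminus\{u_i\},Y)$-cut $A_i\ne U$ with $d(A_i)\le\tau'$.
As $(X,Y)$ is good, $u_i\notin A_i$. For $v\in V$, put
$I(v)=\{i:v\notin A_i\}$. Then $I(u_i)=\{i\}$, and $|I(v)|=a$ for
$v\in Y$. For $3\le j\le a$, the set $W_j=\{v:|I(v)|<j\}$ is therefore
an $(X,Y)$-cut. Hence
\begin{equation}
\label{eq:uncross}
\sum_{i=1}^ad(A_i)-\sum_{j=3}^ad(W_j)\le a\tau'-(a-2)\tau'\le2\tau.
\end{equation}

\paragraph{A cheap partition.}
On the left side of~\eqref{eq:uncross}, the cost of an edge $uv$ has the
coefficient
\[
|I(u)\mathbin{\triangle}I(v)|
-\bigl|\max\{|I(u)|,2\}-\max\{|I(v)|,2\}\bigr|.
\]
This is nonnegative, since the first term is at least
$\bigl||I(u)|-|I(v)|\bigr|$. Let $V_i=\{v:I(v)=\{i\}\}$ for
$1\le i\le a$, and let $V_0$ consist of all other vertices. These $a+1$
parts are nonempty, because $u_i\in V_i$ and $Y\subseteq V_0$.

An edge that crosses this partition has one end $u$ in some $V_i$ with
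$i\ge1$, and its other end $v$ outside $V_i$. If $|I(v)|\le2$, its
coefficient is $|I(u)\mathbin{\triangle}I(v)|\ge1$. Otherwise its
coefficient is at least $(|I(v)|-1)-(|I(v)|-2)=1$. So the partition
costs at most $2\tau$. Merging parts until $p+1$ remain contradicts the
hypothesis.
\end{proof}

\section{Solving the Lagrangian Subproblems}
\label{app:lagrangian}

We use the theorem that a submodular function given by a value oracle
can be minimized in strongly polynomial time~\cite{IFF01,Sch00}.
Equivalently, a supermodular function can be maximized. Both $h$ and
$\rho$ can be evaluated by Kruskal's algorithm.

\subsection{The optimal multiplier}

\begin{proof}[Proof of Lemma~\ref{lem:multiplier}]
We maintain sets $S_-,S_+$ with $c(S_-)\le D<c(S_+)$, each of which
maximizes $h-\lambda_\pm c$ for its own multiplier $\lambda_\pm\ge0$.
Start with $S_+=J$ and $\lambda_+=0$, and with $S_-=\varnothing$ and
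$\lambda_-$ sufficiently large. In each round, put
\[
\lambda=\frac{h(S_+)-h(S_-)}{c(S_+)-c(S_-)}.
\]
The optimality of the two sets gives $\lambda_+\le\lambda\le\lambda_-$.
They have the same value under $h-\lambda c$. Compute a maximizer $S$ of
this supermodular function. If $S$ is no better than $S_\pm$, stop.

Otherwise $\lambda_+<\lambda<\lambda_-$. Moreover, $c(S)<c(S_+)$. If
not, then
\[
h(S)-h(S_+)\le\lambda_+\bigl(c(S)-c(S_+)\bigr)
\le\lambda\bigl(c(S)-c(S_+)\bigr),
\]
and $S$ would be no better than $S_+$. Symmetrically, $c(S)>c(S_-)$.
Replace $(S_-,\lambda_-)$ by $(S,\lambda)$ if $c(S)\le D$, and replace
$(S_+,\lambda_+)$ otherwise.

The replacement sets are distinct, and so are their multipliers. They
also form a chain. Indeed, if $S$ and $S'$ are maximizers for
$\lambda<\lambda'$, then
\[
\lambda c(S'\setminus S)\ge h(S\cup S')-h(S)\ge h(S')-h(S\cap S')
\ge\lambda'c(S'\setminus S),
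\]
which forces $S'\subseteq S$. Thus there are $O(m)$ rounds.
\end{proof}

\subsection{Separating the terminals}

\begin{proof}[Proof of Lemma~\ref{lem:separating}]
Let $J'$ be the edge set of $H_{<t}$. Other edges do not affect $h$, so
we may require $C\subseteq J'$. Describe $C$ by the set
$K=J'\setminus C$ of kept edges. By~\eqref{eq:rank}, the objective is a
constant plus the supermodular function $g(K)=\mu c(K)-\rho(K)$.

For $A\subseteq V$, let $J'[A]$ be the set of edges of $J'$ with both
ends in $A$, and define
\[
\beta(A)=\max_{K\subseteq J'[A]}g(K).
\]
One supermodular maximization evaluates $\beta$. The function $\beta$ is
itself supermodular. To see this, let $K$ and $K'$ attain $\beta(A)$ and
$\beta(A')$. Then $K\cup K'\subseteq J'[A\cup A']$ and
$K\cap K'\subseteq J'[A\cap A']$, so
\[
\beta(A)+\beta(A')\le g(K\cup K')+g(K\cap K')
\le\beta(A\cup A')+\beta(A\cap A').
\]

The condition $\delta_t(A)\subseteq C$ says that $K=K_1\cup K_2$ with
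$K_1\subseteq J'[A]$ and $K_2\subseteq J'[V\setminus A]$. Graphic rank
is additive over vertex-disjoint edge sets, so $g(K)=g(K_1)+g(K_2)$.
For fixed $A$, the best value of $g$ is therefore
$\beta(A)+\beta(V\setminus A)$. This function of $A$ is supermodular.
Maximize it over $X\subseteq A\subseteq V\setminus Y$, recover $K_1$ and
$K_2$, and return $C=J'\setminus(K_1\cup K_2)$.
\end{proof}

\section{Proofs of the Hardness Results}
\label{app:hardness}

Notation in this appendix is independent of the earlier sections, except
for $G$, $R$, and $B$.

\subsection{The source problem}

Let $A=(a_{uv})$ be a symmetric nonnegative rational matrix whose rows
sum to one, indexed by a set $U$ of size $n$. For $X\subseteq U$, put
\[
e(X)=\frac1n\sum_{u,v\in X}a_{uv}.
\]
SSEH~\cite{RS10,RST12} states that for every $0<\eta<1/2$ there is a
constant $0<\delta\le1/2$ such that, given $A$ with $\delta n$ integral,
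it is NP-hard to distinguish between these cases:
\begin{description}
\item[YES:] Some $X$ of size $\delta n$ has $e(X)\ge(1-\eta)\delta$.
\item[NO:] Every $X$ of size $\delta n$ has $e(X)\le\eta\delta$.
\end{description}
This is the formulation used in~\cite{LWWY26}, written in terms of
internal weight.

Given $\epsilon$, let $\xi\le1/4$ be the reciprocal of an integer, small
enough that
\begin{equation}
\label{eq:gap}
(4-\epsilon)\bigl(\tfrac12+15\xi\bigr)<2(1-3\xi).
\end{equation}
Take $\eta=\xi^7/18$ and the corresponding $\delta$. Instances with
$\delta n<1/\xi$ can be decided by brute force, so we assume
$\delta n\ge1/\xi$.

Let $d=\lceil n/\eta\rceil$. Round the off-diagonal entries of $A$ down
to multiples of $1/d$, and move the removed mass to the diagonal. This
does not decrease any $e(X)$, and increases it by at most $\eta|X|/n$.
In the NO case we now have $e(X)\le2\eta\delta$ whenever
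$|X|\le\delta n$. A set of size at most $\delta n/\xi^3$ splits into at
most $3/\xi^3$ pieces of size at most $\delta n/2$. Summing over pairs
of pieces shows that, in the NO case,
\begin{equation}
\label{eq:strong-no}
e(Y)\le9\xi^{-6}\cdot2\eta\delta=\xi\delta
\qquad\text{whenever }|Y|\le\delta n/\xi^3.
\end{equation}
We may assume $\delta<\xi^3$. Otherwise $Y=U$
contradicts~\eqref{eq:strong-no}, so the NO case cannot occur and the
source problem is trivial.

\subsection{The reduction}

\paragraph{Types.}
Form a multiset of $nd$ \emph{arcs} with $d\,a_{uv}$ copies of each
ordered pair $(u,v)$. Every $u\in U$ is the tail of $d$ arcs, and the
fraction of arcs with both ends in $Y$ is $e(Y)$. Let
$\ell=\lceil\xi/\delta\rceil$, so that $\xi\le\ell\delta\le2\xi$.
A \emph{type} consists of an arc and a \emph{list} in $U^\ell$.

\paragraph{Locations.}
There are arbitrarily large regular multigraphs, of degree depending
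only on $\xi$, whose random-walk matrices have norm at most $\xi^2$ on
the functions of mean zero. Powers of constant-degree expanders have
this property~\cite{HLW06}. Take such a graph, with vertex set $Z$,
random-walk matrix $Q$, and graph distance $\dist$. Call
$z,z'\in Z$ \emph{far} if $\dist(z,z')\ge\xi^{-2}$. The number of
vertices that are not far from a given one is at most a constant
$b=b(\xi)$. Choose the graph so large that $b\le\xi\delta|Z|$. It does
not depend on the source instance. The elements of $Z$ are called
\emph{locations}.

\paragraph{Vertices and weights.}
A \emph{site} consists of a type and a location. Let $M$ be the number
of sites, and put $s=\delta M$. Since $M\ge n|Z|$, we have
$|Z|\le\xi s$. The vertices of the complete graph $G$ are the sites, one
\emph{hub} at each location, and a root. Every edge at the root has
weight one. An edge between vertices at locations $z$ and $z'$ has
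weight
\[
\min\{1,\ \xi^2\dist(z,z')\}.
\]
These weights satisfy the triangle inequality.

\paragraph{Costs and budget.}
Set $B=(\frac12+2\xi)s\le s$. For sites $x,x'$ whose arcs have tails
$u,u'$ and whose locations are $z,z'$, put
\[
\tilde a_{xx'}=\frac{a_{uu'}\,Q_{zz'}}{d\,n^\ell}.
\]
There are $dn^\ell$ sites with each tail and location. Hence the
symmetric matrix $\tilde a$ has row sums one. The costs are as follows.
\begin{enumerate}[label=(\roman*)]
\item The \emph{hub edge} of a site joins it to the hub at its location.
It has cost $\xi$ and weight zero.
\item Distinct sites with $\tilde a_{xx'}>0$ are joined by a \emph{light
edge} of cost $\tilde a_{xx'}$. Its weight is at most $\xi^2$.
\item Two sites \emph{conflict} if their locations are far and an end of
the arc of one appears in the list of the other. Conflict edges and root
edges have cost $B+1$. Their weight is one.
\item All other edges have cost zero.
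\end{enumerate}
These classes are disjoint. As $\ell$ and $|Z|$ are constants, the
construction takes polynomial time.

\subsection{The approximation gap}

\begin{lemma}
\label{lem:yes}
In the YES case, some feasible $R$ has $\TSP(G-R)\ge2(1-3\xi)s$.
\end{lemma}

\begin{proof}
Let $X$ be the promised set, and let $W$ consist of the $s$ sites whose
tail lies in $X$. Then
$\sum_{x,x'\in W}\tilde a_{xx'}=Me(X)\ge(1-\xi)s$. Delete every edge
incident to $W$, except for conflict edges and root edges. The row sums
over $W$ total $s$ and count each light edge inside $W$ twice. Including
the hub edges, the cost is at most
\[
\xi s+s-\tfrac12(1-\xi)s\le B.
\]
Let $W'\subseteq W$ consist of the sites whose arc has both ends in $X$
and whose list avoids $X$. Then
\[
|W'|=Me(X)(1-\delta)^\ell\ge(1-\xi)(1-2\xi)s\ge(1-3\xi)s.
\]
No two sites of $W'$ conflict. Thus $W'$ is independent in $G-R$, and
all remaining edges at $W'$ have weight one. A closed walk through all
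vertices enters and leaves each site of $W'$, so it weighs at least
$2|W'|$.
\end{proof}

The NO case rests on two properties of the sites.

\begin{lemma}
\label{lem:no-structure}
In the NO case, the following statements hold.
\begin{enumerate}[label=(\roman*)]
\item Every set $W$ of at most $s/\xi$ sites satisfies
$\sum_{x,x'\in W}\tilde a_{xx'}\le4\xi s$.
\item Every conflict-free set of sites has size at most $3\xi s$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), let $g(u,z)$ be the fraction of the sites with tail $u$ and
location $z$ that lie in $W$. Let $f(u)$ be the average of $g(u,z)$ over
$z$. Both functions take values in $[0,1]$ and have mean
$|W|/M\le\delta/\xi$. We take inner products with respect to uniform
probability measures. The operator $A\otimes Q$ preserves the space of
functions that do not depend on $z$. On the orthogonal complement, which
contains $g-f$, its norm is at most $\xi^2$. Therefore
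\[
\frac1M\sum_{x,x'\in W}\tilde a_{xx'}
=\langle g,(A\otimes Q)g\rangle
\le\langle f,Af\rangle+\xi^2\langle g,g\rangle
\le\langle f,Af\rangle+\xi\delta.
\]
The set $Y=\{u:f(u)\ge\xi^2\}$ has size at most $\delta n/\xi^3$.
By~\eqref{eq:strong-no}, the pairs inside $Y$ contribute at most
$\xi\delta$ to $\langle f,Af\rangle$. The pairs with an element outside
$Y$ contribute at most $2\xi^2\cdot\delta/\xi$. The total is at most
$4\xi\delta$, which proves (i).

For (ii), let $I$ be conflict-free. Call a type \emph{frequent} if more
than $b$ sites of that type lie in $I$. The other types contribute at
most $bM/|Z|\le\xi s$ sites. Any two frequent types, equal or not, occur
in $I$ at far locations. Let $Y$ be the set of all ends of arcs of
frequent types. Since $I$ is conflict-free, the list of every frequent
type avoids $Y$. With $y=|Y|/n$, the fraction of types that are frequent
is thus at most $e(Y)(1-y)^\ell$.

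If $y\le\delta/\xi^3$, this is at most $\xi\delta$
by~\eqref{eq:strong-no}. Otherwise, using $e(Y)\le y$ and
$\ell\ge\xi/\delta$, it is at most
\[
y\exp(-\ell y)\le\frac{2}{\ell^2y}\le2\xi\delta.
\]
So the frequent types contribute at most $2\xi s$ sites.
\end{proof}

\begin{lemma}
\label{lem:no}
Given any feasible $R$, one can construct in polynomial time a closed
walk in $G-R$ through all vertices. In the NO case, its weight is at
most $(\frac12+13\xi)s$.
\end{lemma}

\begin{proof}
Let $P$ be the set of sites whose hub edge is deleted, so that
$|P|\le B/\xi\le s/\xi$. Consider the graph of surviving light edges on
the sites. Let $W$ be the union of its components that lie inside $P$,
and let $T$ contain one site from each of these components.

\paragraph{Constructing the walk.}
Cover $T$ by vertex-disjoint paths of conflict edges as follows. Start
with single vertices, and join two paths whenever an end of one
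conflicts with an end of the other. Let $\nu$ be the final number of
paths. Close each path into a cycle through the root; a single vertex
uses its root edge twice. These cycles have total weight $|T|+\nu$.

Every site of $P\setminus T$ is connected by surviving light edges to a
site outside $P\setminus T$. A forest of $|P\setminus T|$ light edges
provides all these connections. Add two copies of this forest, of every
surviving hub edge, and of every edge from the root to a hub. The
resulting multigraph is connected, spans $G$, and has even degrees. Its
Euler tour has weight at most
\begin{equation}
\label{eq:tour}
|T|+\nu+2\xi^2|P|+2|Z|\le|T|+\nu+4\xi s.
\end{equation}

\paragraph{The NO case.}
All light edges leaving $W$ are deleted, and $|W|\le|P|\le s/\xi$.
Lemma~\ref{lem:no-structure}(i) gives $B\ge|W|-4\xi s$. Hence
$|T|\le|W|\le(\frac12+6\xi)s$. Taking one end from each path gives a
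conflict-free set, so $\nu\le3\xi s$ by
Lemma~\ref{lem:no-structure}(ii). Substituting these bounds
in~\eqref{eq:tour} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hardness}]
Run the assumed approximation algorithm on the constructed instance, and
apply Lemma~\ref{lem:no} to its output $R$. In the NO case, the
resulting walk weighs at most $(\frac12+13\xi)s$. In the YES case,
Lemma~\ref{lem:yes} and~\eqref{eq:gap} show that it weighs at least
\[
\TSP(G-R)\ge\frac{2(1-3\xi)s}{4-\epsilon}>\bigl(\tfrac12+15\xi\bigr)s.
\]
Its weight therefore decides the source problem in polynomial time.
\end{proof}

The theorem also holds if distinct vertices must be at positive
distance. Add $1/|V(G)|$ to every weight. The walk of
Lemma~\ref{lem:no} has fewer than $2|V(G)|$ edges, so its weight grows
by at most $2\le2\xi s$, and the gap remains.

\subsection{Hardness without SSEH}

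\begin{proof}[Proof of Proposition~\ref{prop:unconditional}]
Choose $\xi>0$ with $(2-\epsilon)(1+3\xi)<2$. Given a graph $K$ and an
integer $a\ge1$, it is NP-hard to distinguish whether the independence
number of $K$ is at least $a$ or at most $\xi a$~\cite{ALMSS98}.

Use $Z=V(K)$ as the set of locations. Put one hub and
$L=\lceil|Z|/\xi\rceil$ sites at each location, and add a root. Edges
within a location have weight zero, and all other edges have weight one.
Two sites conflict if their locations are adjacent in $K$. Set $B=aL$.
Hub edges cost one, root edges and conflict edges cost $B+1$, and all
other edges cost zero.

Suppose $K$ has an independent set of size $a$. Delete the hub edges at
these locations and all edges of cost zero. As in Lemma~\ref{lem:yes},
every closed walk through all vertices then weighs at least $2B$.

Suppose instead that the independence number is at most $\xi a$. Then a
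conflict-free set has at most $\xi B$ sites. For any feasible deletion,
the construction of Lemma~\ref{lem:no} applies with no light edges and
$T=P$. It gives a walk of weight at most
$|P|+\nu+2|Z|\le(1+3\xi)B$. The weight of this walk distinguishes the
two cases as before.
\end{proof}

\end{document}
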